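\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}

\title[Self-consistent perfect ellipsoids]{Self-consistent perfect ellipsoids and an Eddington formula for triaxial separable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the self-consistency problem for the perfect ellipsoid, the standard integrable model of a triaxial galaxy. For all $a_1,a_2,a_3>0$, the function $(1+\sum x_i^2/a_i)^{-2}$ is shown to be the spatial density of a non-negative classical steady state of the gravitational Vlasov--Poisson system. The distribution function is an explicit $3\times3$ determinant of one-dimensional integrals, and it is positive and real analytic on the set of bound orbits. It comes from an inversion formula which extends Eddington's formula to potentials separable in ellipsoidal coordinates.
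\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with an inverse problem of stellar dynamics: given the mass density of a galaxy, distribute the velocities of its stars so that the galaxy stays in equilibrium under its own gravity. Equilibria are the solutions of the stationary Vlasov--Poisson system
\begin{equation}\label{VP}
\left\{\begin{array}{ll}
v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,&\text{in }\R^3\times\R^3,\\[1mm]
\Delta U=\rho\triangleq\displaystyle\int_{\R^3}f(\cdot,v)\,dv,&\text{in }\R^3,\\[2mm]
U(x)\to0,&\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
Here $f\geq0$ is the distribution function and $U$ is the gravitational potential. A density $\rho$ is called \emph{self-consistent} when it comes from such a solution.

For spherical densities, Eddington \cite{Edd} took $f$ to be a function of the energy and reduced the problem to Abel's integral equation. Inversion methods in axial symmetry were developed by Lynden-Bell \cite{LB}, Dejonghe and de Zeeuw \cite{DdZ}, and Hunter and Qian \cite{HQ}. For existence theorems in these two symmetry classes, where the density is not prescribed, see \cite{BFH,Rein}. Many elliptical galaxies, however, have three different axes. Schwarzschild \cite{Sch} gave numerical evidence that such shapes can be self-consistent. Their analytic prototype is the \emph{perfect ellipsoid} of Kuzmin \cite{Kuz} and de Zeeuw \cite{dZ1},
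\begin{equation}\label{perfect}
\rho_A(x)\triangleq\Big(1+\frac{x_1^2}{a_1}+\frac{x_2^2}{a_2}+\frac{x_3^2}{a_3}\Big)^{-2},\qquad A=\diag(a_1,a_2,a_3),\quad a_1\geq a_2\geq a_3>0.
\end{equation}
Its potential is separable in ellipsoidal coordinates (a St\"ackel potential), so that every orbit has three first integrals. Self-consistency then becomes a singular integral equation of the first kind in three variables, to be solved under the constraint $f\geq0$. We refer to \cite[Section 2.3]{dZF} for an account of this problem.

Statler \cite{Sta} treated it numerically for a range of axis ratios. Hunter and de Zeeuw \cite{HdZ} built models in which all tube orbits are infinitely thin, so that $f$ is a singular measure. Dejonghe and Laurent \cite{DL} studied the distributions depending on one linear combination of the integrals. These produce special densities, which have been superposed numerically in \cite{vdV2}. The equations for the second velocity moments were solved by van de Ven, Hunter, Verolme and de Zeeuw \cite{vdV1}, but this does not provide a non-negative $f$. Sanders and Evans \cite[Section 1.1]{SE} record that, apart from the thin tube models, no analytic three-integral distribution function had been constructed for a triaxial separable model. Their own models are obtained by numerical iteration. The construction of distribution functions for triaxial density--potential pairs is still described as open in \cite{DTC}. We know of no earlier proof that a perfect ellipsoid with three different axes carries a non-negative integrable distribution function.

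Our purpose is to solve the integral equation in closed form and to show that the solution is positive. To state the results, we introduce
\[
M(x)\triangleq A+xx^T,\qquad a(z)\triangleq\det(z-A).
\]
The eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$ of $M(x)$ are the ellipsoidal coordinates of $x$. A function $\Phi\in\mathscr C^\infty(0,\infty)$ is called an \emph{admissible profile} if $\Phi'''>0$. With square brackets denoting divided differences (see Appendix \ref{App}), the associated separable potential and particle energy are
\begin{equation}\label{U}
U(x)\triangleq\Phi[\lambda_1,\lambda_2,\lambda_3],\qquad H(x,v)\triangleq\tfrac12|v|^2+U(x).
\end{equation}
To each point of phase space we attach the function of $z>0$
\begin{equation}\label{W}
W(z)\triangleq\tfrac12v^T\adj\big(z-M(x)\big)v-\det\big(z-M(x)\big)\,\Phi[z,\lambda_1,\lambda_2,\lambda_3],
\end{equation}
where $\adj$ is the adjugate matrix. This function is conserved along the orbits and has at most three zeros. Zeros are always counted with multiplicity. When there are three, we denote them by $\mu_1\geq\mu_2\geq\mu_3$ and set
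\[
I_1\triangleq(\mu_1,\infty),\qquad I_2\triangleq(\mu_2,\mu_1),\qquad I_3\triangleq(\mu_3,\mu_2).
\]
The perfect ellipsoid corresponds to the profile
\begin{equation}\label{PhiA}
\Phi_A(z)\triangleq-\frac{\sqrt{\det A}}{4}\int_0^\infty\frac{(z-1)^2\sqrt{\det(s+A)}}{(s+1)^2(s+z)}\,ds .
\end{equation}

\begin{theorem}\label{T1}
Let $a_1\geq a_2\geq a_3>0$ and $\Phi=\Phi_A$. Then $W$ has three zeros if and only if $H<0$. Set $f=0$ where $H\geq0$, and
\begin{equation}\label{fA}
f(x,v)\triangleq\frac{3(\det A)^2}{2^{3/2}\pi^3}\,\det\left(\int_{I_j}\frac{dz}{z^k\sqrt{|W(z)|}}\right)_{1\leq j,k\leq3}
\end{equation}
where $H<0$. If two zeros coincide, the determinant is understood as its limit with respect to $(\mu_1,\mu_2,\mu_3)$. This function has the following properties.
\begin{enumerate}
\item We have $f=(-H)_+^{3/2}g$, where $g$ is strictly positive and real analytic on the closed set $\{H\leq0\}$. In particular $f\geq0$ and $f\in\mathscr C^{1,1/2}_{\rm loc}(\R^6)$.
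\item The pair $(f,U)$ is a classical solution of \eqref{VP}, and its density is $\rho_A$.
\item The function $f$ is bounded and even in $v$. Its mass, kinetic energy and potential energy are finite.
\end{enumerate}
\end{theorem}

Formula \eqref{fA} is a particular case of an inversion formula for separable models. We write $V(y)\triangleq(y_1-y_2)(y_1-y_3)(y_2-y_3)$, and $y^{(k)}$ stands for the list of nodes in which each of $y_1,y_2,y_3$ is repeated $k$ times.

\begin{theorem}\label{T2}
Let $a_1>a_2>a_3>0$, let $\Phi$ be an admissible profile, and assume that $\Psi\triangleq4a\Phi'-2a'\Phi$ satisfies
\begin{equation}\label{decay}
\lim_{z\to\infty}\Psi^{(5)}(z)=0,\qquad\int_1^\infty z^2|\Psi^{(8)}(z)|\,dz<\infty.
\end{equation}
Set
\begin{equation}\label{fgen}
f(x,v)\triangleq-\frac{3}{2^{3/2}\pi^3}\int_{I_1\times I_2\times I_3}\frac{\Psi[y^{(3)}]\,V(y)}{\sqrt{|W(y_1)W(y_2)W(y_3)|}}\,dy
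\end{equation}
if $W$ has three distinct zeros, and $f(x,v)=0$ otherwise.
\begin{enumerate}
\item The integral converges absolutely for almost every $(x,v)$, and $f\in L^\infty_xL^1_v$.
\item The function $f$ solves the first equation of \eqref{VP} in the sense of distributions, and $\int f\,dv=\Delta U$ almost everywhere.
\item If $\Psi^{(8)}\leq0$, then $f\geq0$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item No smallness is assumed: the axis ratios are arbitrary. In Theorem \ref{T1} every bound orbit is populated. Moreover $f$ is analytic across the separatrices between box and tube orbits, and across the focal curves where the ellipsoidal coordinates degenerate.
\item Theorem \ref{T2} gives a sufficient condition for self-consistency in terms of a single function of one variable. In Corollary \ref{iso} we check it for the triaxial isochrone of de Zeeuw and Pfenniger \cite{dZP}, again for all axis ratios. We do not claim that the condition is necessary.
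\item The inversion also applies to a population moving in a potential that it does not generate, see Proposition \ref{inversion} and Remark \ref{tracer}.
\item Uniqueness and stability are not addressed. The computations of \cite{Sta} indicate that many distribution functions share the density $\rho_A$.
\end{itemize}

Let us describe the method. The starting point is the way Garc\'ia, Hmidi and Soler \cite[Section 4.1]{GHS} handle the stationary transport equation for rotating vortices. They replace it by a functional relation between the transported density and a conserved quantity. The function in that relation is not chosen in advance: a profile is frozen first, and the function is computed from the resulting compatibility condition. In spherical stellar dynamics, this order of operations is Eddington's. We apply it with three conserved quantities. We freeze $\Phi$, write $f=F(Q)$, where the quadratic polynomial $Q=W+\Phi$ collects the first integrals, and regard the Poisson equation as a compatibility condition on $F$. Since the frozen profile is already triaxial, the bifurcation step of \cite{GHS} is not needed. The whole difficulty is to solve the compatibility condition.

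Abel's equation is solved by composing its kernel with the same kernel taken on the other side of the turning point. This works because
\[
\int_{p}^{q}\frac{dE}{\sqrt{(E-p)(q-E)}}=\pi
\]
does not depend on the values $p<q$ of the potential. Our main observation, Proposition \ref{kernel}, is that this independence survives in three dimensions. The composed kernel is an integral over a polytope with six faces, which move with $\Phi$. A change of variables maps the polytope onto the unit cube and eliminates $\Phi$. We may therefore compute with $\Phi(z)=z^3$, the harmonic oscillator. There the composition is the square of G{\aa}rding's half-order integral on symmetric matrices \cite{Gar}, which maps powers of the determinant to powers of the determinant. Since $\rho_A$ is a multiple of $(\det M(x))^{-2}$, this gives both the formula and its sign.

Section \ref{S2} collects classical facts on separable potentials. The inversion is carried out in Section \ref{S3}. Theorem \ref{T2} is proved in Section \ref{S4} and Theorem \ref{T1} in Section \ref{S5}.

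\section{Preliminaries and statement of the problem}\label{S2}

The results of this section are known, see \cite{Kuz,dZ1,dZ2}, and \cite{Mos} for the link between confocal quadrics and perturbations of a symmetric matrix. We include short proofs in the notation used later.

We denote by $\mathcal S_+$ the set of positive definite symmetric $3\times3$ matrices. A symmetric function of three variables is identified with a function of symmetric matrices through the spectrum. We set $\Lambda\triangleq\{y\in\R^3:y_1>y_2>y_3>0\}$. The space $\mathcal P$ of real polynomials of degree at most two carries the Lebesgue measure $dQ$ on the coefficients. Throughout, $\Phi$ is an admissible profile.

\subsection{First integrals}
For $\mu\in(0,\infty)^3$, let $L_\mu\in\mathcal P$ be the polynomial interpolating $\Phi$ at $\mu_1,\mu_2,\mu_3$. Its coefficient of $z^2$ is $\Phi[\mu_1,\mu_2,\mu_3]$. For $Q\in\mathcal P$ we write $W_Q\triangleq Q-\Phi$.

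\begin{lemma}\label{zeros}
The function $W_Q$ has at most three zeros in $(0,\infty)$. It has the three zeros $\mu_1\geq\mu_2\geq\mu_3$ if and only if $Q=L_\mu$, and then
\begin{equation}\label{factor}
W_Q(z)=-\Phi[z,\mu_1,\mu_2,\mu_3]\prod_{j=1}^3(z-\mu_j),\qquad\Phi[z,\mu_1,\mu_2,\mu_3]>0.
\end{equation}
If the zeros are distinct, the signs of $W_Q$ from left to right are $+,-,+,-$.
\end{lemma}
\begin{proof}
Since $W_Q'''<0$, the first claim follows from Rolle's theorem. The others follow from \eqref{Newton} and \eqref{HG}.
\end{proof}

It is convenient to let the matrix vary freely. For $M\in\mathcal S_+$ with eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$, and $v\in\R^3$, define
\begin{equation}\label{Q}
Q_{M,v}(z)\triangleq L_\lambda(z)+\tfrac12v^T\adj(z-M)\,v\in\mathcal P.
\end{equation}
This polynomial depends smoothly on $(M,v)$, see Appendix \ref{App}. Its coefficient of $z^2$ is $H=\frac12|v|^2+\Phi[\lambda_1,\lambda_2,\lambda_3]$. By \eqref{Newton}, the function \eqref{W} is $W_Q$ with $Q=Q_{M(x),v}$.

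\begin{lemma}\label{conserved}
For every $z$, we have $(v\cdot\nabla_x-\nabla U\cdot\nabla_v)\,Q_{M(x),v}(z)=0$.
\end{lemma}
\begin{proof}
The quantity
\[
v^T\adj(B)v=-\det\begin{pmatrix}B&v\\v^T&0\end{pmatrix}
\]
does not change when a matrix $vu^T+uv^T$ is added to $B$. Since $M(x+tv)-M(x)$ has this form, $v\cdot\nabla_x$ annihilates the last term of \eqref{Q}. It remains to prove that
\begin{equation}\label{gradL}
\nabla_xL_\lambda(z)=\adj(z-M(x))\nabla U.
\end{equation}
For fixed $\Phi$ both sides are continuous in $(A,x)$, so we may assume that the eigenvalues are simple. Let $\xi_i$ be the unit eigenvectors. Then $\nabla_x\lambda_i=2(x\cdot\xi_i)\xi_i$. The polynomial $\partial_{\lambda_i}L_\lambda$ vanishes at $\lambda_j$ for $j\neq i$, and its coefficient of $z^2$ is $\partial_{\lambda_i}U$. Hence
\[
\partial_{\lambda_i}L_\lambda(z)=\partial_{\lambda_i}U\prod_{j\neq i}(z-\lambda_j).
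\]
The product is the eigenvalue of $\adj(z-M(x))$ on $\xi_i$, and \eqref{gradL} follows from the chain rule.
\end{proof}

\subsection{Poisson equation}
The next lemma is a form of Kuzmin's formula.

\begin{lemma}\label{Kuzmin}
Let $P(z)\triangleq\det(z-M(x))$. Wherever $P\neq0$,
\begin{equation}\label{lapP}
\Delta_xP^{-1}=-2a'P^{-2}-4\,\partial_z\big(aP^{-2}\big).
\end{equation}
Moreover $\Delta U=\Psi[\lambda^{(2)}]$, where $\Psi=4a\Phi'-2a'\Phi$.
\end{lemma}
\begin{proof}
We may assume $a(z)\neq0$ and write $P=aq$, with $q=1-x^T(z-A)^{-1}x$. Then $\Delta q=-2a'/a$ and $|\nabla q|^2=4\partial_zq$, so that
\[
\Delta P^{-1}=2a'P^{-2}+8a^2(\partial_zq)P^{-3}=-6a'P^{-2}+8aP'P^{-3}.
\]
This is \eqref{lapP}, and it extends to complex $z$. If $\Phi$ is any polynomial, then $U=\frac1{2\pi i}\oint\Phi P^{-1}dz$ by \eqref{contour}. An integration by parts gives $\Delta U=\frac1{2\pi i}\oint\Psi P^{-2}dz=\Psi[\lambda^{(2)}]$. A smooth $\Phi$ is a limit of polynomials in $\mathscr C^6$ on compact intervals. By \eqref{HG}, both $U$ and $\Psi[\lambda^{(2)}]$ then converge locally uniformly, and the identity passes to the limit.
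\end{proof}

By Lemma \ref{conserved}, any function $f=F(Q_{M(x),v})$ is constant along the orbits. The problem is thus reduced to the \emph{density equation}
\begin{equation}\label{density}
\int_{\R^3}F(Q_{M,v})\,dv=\varrho(M),
\end{equation}
where $\varrho$ is a given symmetric function with $\varrho(M(x))=\Delta U(x)$. Only the matrices $M(x)$ are needed, but we shall solve \eqref{density} on $\mathcal S_+$. In this form the integral operator depends on $\Phi$ alone.

\section{Density equation}\label{S3}

In this section we solve \eqref{density} when $\varrho$ lies in the range of $\mathcal R^2$, where
\[
\mathcal R\sigma(M)\triangleq\int_{\R^3}\sigma(M+ww^T)\,dw.
\]

\subsection{Reformulation of the density equation}
We use the convention $t_+^{-1/2}=0$ for $t\leq0$. For $Q\in\mathcal P$ and $y\in\Lambda$, set
\[
k^\pm(Q,y)\triangleq\big(\pm W_Q(y_1)\big)_+^{-1/2}\big(\mp W_Q(y_2)\big)_+^{-1/2}\big(\pm W_Q(y_3)\big)_+^{-1/2}.
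\]
Both parts of the next lemma are classical. The first gives the usual kernel of the self-consistency problem \cite{dZ1,HdZ}. The second is the Dixon--Anderson distribution of a rank one perturbation \cite{And,FR}.

\begin{lemma}\label{change}
Let $F$ and $g$ be non-negative Borel functions, with $g$ symmetric.
\begin{enumerate}
\item If $M\in\mathcal S_+$ has simple spectrum $\lambda$, then
\begin{equation}\label{velocity}
\int_{\R^3}F(Q_{M,v})\,dv=2^{3/2}\int_{\mathcal P}F(Q)\,k^+(Q,\lambda)\,dQ.
\end{equation}
\item If a symmetric matrix $N$ has eigenvalues $\mu_1>\mu_2>\mu_3$, then
\begin{equation}\label{rankone}
\int_{\R^3}g(N+ww^T)\,dw=\int_{y_1>\mu_1>y_2>\mu_2>y_3>\mu_3}\frac{g(y)V(y)}{\prod_{i,j}|y_i-\mu_j|^{1/2}}\,dy.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (1)} Let $v_i$ be the components of $v$ in an orthonormal eigenbasis of $M$. For $Q=Q_{M,v}$,
\begin{equation}\label{Wlambda}
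W_Q(\lambda_i)=\tfrac12v_i^2\,p_i,\qquad p_i\triangleq\prod_{j\neq i}(\lambda_i-\lambda_j).
\end{equation}
The signs of $p_1,p_2,p_3$ are $+,-,+$, and $|p_1p_2p_3|=V(\lambda)^2$. The image of $dv_i$ under $v_i\mapsto b_i=\frac12v_i^2|p_i|$ is $\sqrt2\,(|p_i|b_i)^{-1/2}db_i$ on $(0,\infty)$. Finally, the affine map $Q\mapsto(W_Q(\lambda_i))_i$ has Jacobian $V(\lambda)$. This proves \eqref{velocity}.

\medskip\noindent
{\bf (2)} After adding a multiple of the identity, we may assume $N\in\mathcal S_+$. For $\Phi(z)=z^3$ we have $L_\mu(z)=z^3-\det(z-N)$, and therefore
\begin{equation}\label{cubic}
W_{Q_{N,v}}(z)=-\det\big(z-N-\tfrac12vv^T\big).
\end{equation}
The set where $k^+(Q,\mu)\neq0$ consists of those $Q$ for which $W_Q=-\prod_i(z-y_i)$ with $y$ interlacing $\mu$ as in \eqref{rankone}. On this set $dQ=V(y)dy$. Now apply \eqref{velocity} with $v=\sqrt2\,w$.
\end{proof}

\subsection{A kernel independent of the profile}
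For $\lambda,y\in\Lambda$, define
\[
\mathcal K(\lambda,y)\triangleq\int_{\mathcal P}k^+(Q,\lambda)\,k^-(Q,y)\,dQ.
\]

\begin{proposition}\label{kernel}
Assume that the six numbers $\lambda_i,y_j$ are distinct. Then $\mathcal K(\lambda,y)$ has the same value for all admissible profiles.
\end{proposition}
\begin{proof}
We group the six numbers into three pairs:
\begin{align*}
\alpha_1&=\max(\lambda_1,y_2),&\alpha_2&=\max(\lambda_2,y_3),&\alpha_3&=\lambda_3,\\
\beta_1&=y_1,&\beta_2&=\min(\lambda_1,y_2),&\beta_3&=\min(\lambda_2,y_3).
\end{align*}

\noindent$\bullet$ {\bf The domain of integration.}
Suppose that the integrand does not vanish at $Q$, and write $W=W_Q$. From left to right, $W$ has the signs $+,-,+$ at $\lambda_3,\lambda_2,\lambda_1$ and the signs $-,+,-$ at $y_3,y_2,y_1$. A function with at most two changes of sign cannot display both patterns. Thus $W$ has three simple zeros, and its signs are $+,-,+,-$ by Lemma \ref{zeros}. This forces
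\begin{equation}\label{interlace}
\lambda_3<\mu_3,\qquad\lambda_2,y_3\in(\mu_3,\mu_2),\qquad\lambda_1,y_2\in(\mu_2,\mu_1),\qquad\mu_1<y_1.
\end{equation}
In particular,
\begin{equation}\label{order}
\alpha_3<\beta_3<\alpha_2<\beta_2<\alpha_1<\beta_1,
\end{equation}
and $\mu_j\in(\alpha_j,\beta_j)$. If \eqref{order} fails, then $\mathcal K(\lambda,y)=0$ for every profile. We assume \eqref{order} from now on and set
\[
\Pi\triangleq\big\{Q\in\mathcal P:\ W_Q(\alpha_j)W_Q(\beta_j)<0,\ j=1,2,3\big\}.
\]
We have just seen that the integrand vanishes outside $\Pi$. Conversely, if $Q\in\Pi$, then $W$ has a zero $\mu_j$ in each $(\alpha_j,\beta_j)$. So \eqref{interlace} holds, and the integrand is positive by Lemma \ref{zeros}. Consequently,
\begin{equation}\label{Kpi}
\mathcal K(\lambda,y)=\int_\Pi\prod_{j=1}^3|W_Q(\alpha_j)W_Q(\beta_j)|^{-1/2}\,dQ.
\end{equation}

\noindent$\bullet$ {\bf A map onto the cube.}
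For $u\in(0,1)^3$, consider the linear forms
\[
\ell^u_j(h)\triangleq(1-u_j)h(\alpha_j)+u_jh(\beta_j),\qquad j=1,2,3.
\]
Let $J(u)$ be the determinant of $Q\mapsto(\ell_j^u(Q))_j$ in the basis $z^2,z,1$. By multilinearity, $J(u)$ is a convex combination of the eight numbers $V(z_1,z_2,z_3)$ with $z_j\in\{\alpha_j,\beta_j\}$. They are all positive by \eqref{order}. Hence there is a unique $Q(u)\in\mathcal P$ such that
\begin{equation}\label{ell}
\ell_j^u\big(Q(u)-\Phi\big)=0,\qquad j=1,2,3,
\end{equation}
and it depends smoothly on $u$.

Let $W=W_{Q(u)}$. By \eqref{ell}, the values $W(\alpha_j)$ and $W(\beta_j)$ either have opposite signs or both vanish. In either case $W$ has a zero in each of the three disjoint intervals $[\alpha_j,\beta_j]$. The second case would give a fourth zero, so it never occurs, and $Q(u)\in\Pi$. Conversely, for $Q\in\Pi$ the equations $\ell^u_j(W_Q)=0$ have the unique solution
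\[
u_j=\frac{W_Q(\alpha_j)}{W_Q(\alpha_j)-W_Q(\beta_j)}\in(0,1).
\]
Thus $u\mapsto Q(u)$ is a diffeomorphism from $(0,1)^3$ onto $\Pi$.

\medskip\noindent$\bullet$ {\bf The Jacobian.}
Put $d_j\triangleq W(\alpha_j)-W(\beta_j)$. Then $W(\alpha_j)=u_jd_j$ and $W(\beta_j)=-(1-u_j)d_j$. Differentiating \eqref{ell} gives $\ell_j^u(\partial_{u_k}Q)=d_j\delta_{jk}$, whence
\[
dQ=\frac{|d_1d_2d_3|}{J(u)}\,du.
\]
The factors $d_j$ cancel in \eqref{Kpi}, and we are left with
\[
\mathcal K(\lambda,y)=\int_{(0,1)^3}\frac{du}{J(u)\prod_{j=1}^3\sqrt{u_j(1-u_j)}}.
\]
This expression does not involve $\Phi$.
\end{proof}

\begin{remark}
The variables $u_j$ are a variant of Feynman parameters. In two dimensions, the analogous statement is related to the flat part in the distribution of a quadratic form on the sphere $\mathbb S^3$, see \cite{Dun}.
\end{remark}

\subsection{Resolution of the density equation}
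Let $\sigma\geq0$ be a symmetric Borel function on $(0,\infty)^3$. We set $F_\sigma(Q)=0$ if $W_Q$ has fewer than three zeros. Otherwise $Q=L_\mu$, and we define
\begin{equation}\label{Fdef}
F_\sigma(L_\mu)\triangleq\int_{\R^3}\frac{\sigma(y)\,dw}{\prod_{i=1}^3\Phi[y_i,\mu_1,\mu_2,\mu_3]^{1/2}},\qquad y=\spec\big(\diag(\mu)+ww^T\big).
\end{equation}
When the $\mu_j$ are distinct, \eqref{rankone} and Lemma \ref{zeros} give
\begin{equation}\label{Fint}
F_\sigma(Q)=\int_{I_1\times I_2\times I_3}\frac{\sigma(y)V(y)\,dy}{\sqrt{|W_Q(y_1)W_Q(y_2)W_Q(y_3)|}}=\int_\Lambda\sigma(y)V(y)k^-(Q,y)\,dy.
\end{equation}

\begin{proposition}\label{inversion}
For every admissible profile and every $M\in\mathcal S_+$ with simple spectrum, we have in $[0,\infty]$
\[
\int_{\R^3}F_\sigma(Q_{M,v})\,dv=2^{3/2}\,\mathcal R^2\sigma(M).
\]
\end{proposition}
\begin{proof}
We claim that for almost every $Q$,
\[
F_\sigma(Q)k^+(Q,\lambda)=\int_\Lambda\sigma(y)V(y)\,k^+(Q,\lambda)k^-(Q,y)\,dy.
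\]
If $W_Q$ has three distinct zeros, this is \eqref{Fint}. If it has fewer than three zeros, both sides vanish, because $k^+k^-\neq0$ requires three changes of sign. The remaining polynomials are the $L_\mu$ with a repeated node. They form a smooth image of a two-dimensional set, which is negligible. The claim follows.

By \eqref{velocity} and Tonelli's theorem,
\[
\int_{\R^3}F_\sigma(Q_{M,v})\,dv=2^{3/2}\int_\Lambda\sigma(y)V(y)\mathcal K(\lambda,y)\,dy.
\]
According to Proposition \ref{kernel}, the right-hand side does not depend on the profile. We may therefore compute the left-hand side with $\Phi(z)=z^3$. In that case the denominator of \eqref{Fdef} equals $1$, and \eqref{cubic} gives $F_\sigma(Q_{M,v})=\mathcal R\sigma(M+\frac12vv^T)$. Integrating in $v$ ends the proof.
\end{proof}

The operator $\mathcal R$ acts explicitly on powers of the determinant. With $w=M^{1/2}u$ we have $\det(M+ww^T)=(1+|u|^2)\det M$. Hence, for $p>\frac32$,
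\begin{equation}\label{power}
\mathcal R({\det}^{-p})=\gamma_p\,{\det}^{\frac12-p},\qquad\gamma_p\triangleq\int_{\R^3}\frac{du}{(1+|u|^2)^p}.
\end{equation}
Since $\gamma_3=\pi^2/4$ and $\gamma_{5/2}=4\pi/3$, we obtain
\begin{equation}\label{R2}
\mathcal R^2({\det}^{-3})=\frac{\pi^3}{3}\,{\det}^{-2}.
\end{equation}

\begin{remark}\label{tracer}
Let $a_1>a_2>a_3$ and $p>1$. We have $\det M(x)=(1+x^TA^{-1}x)\det A$. By \eqref{power} and Proposition \ref{inversion}, a positive multiple of $F_{\det^{-p-1}}(Q_{M(x),v})$ has the density $(1+x^TA^{-1}x)^{-p}$ almost everywhere. Thus each of these ellipsoidal densities carries a non-negative stationary distribution in every potential of the form \eqref{U}.
\end{remark}

\section{Distribution functions of separable models}\label{S4}

To prove Theorem \ref{T2}, we must write the density of Lemma \ref{Kuzmin} in the form $\mathcal R^2\sigma$. This is done by extending \eqref{R2}.

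\begin{lemma}\label{moment}
Let $\Psi\in\mathscr C^\infty(0,\infty)$ satisfy \eqref{decay}, and set $\sigma(y)\triangleq-\frac3{\pi^3}\Psi[y^{(3)}]$. For every $M\in\mathcal S_+$ with spectrum $\lambda$,
\[
\mathcal R^2|\sigma|(M)\leq\frac1{240}\int_{\lambda_3}^\infty z^2|\Psi^{(8)}(z)|\,dz\qquad\text{and}\qquad\mathcal R^2\sigma(M)=\Psi[\lambda^{(2)}].
\]
\end{lemma}
\begin{proof}
Using the measures $B$ of \eqref{HG}, we define two positive measures on $[\lambda_3,\infty)$:
\[
\nu_1\triangleq\frac3{\pi^3}\int_{\R^3}\int_{\R^3}B_{y^{(3)}}\,dw\,dw',\qquad
d\nu_2(z)\triangleq\Big(\int\frac{(z-t)_+^2}2\,dB_{\lambda^{(2)}}(t)\Big)dz,
\]
where $y=\spec(M+ww^T+w'w'^T)$. They do not depend on $\Psi$, and the density of $\nu_2$ is at most $z^2/240$. By construction,
\begin{equation}\label{nu1}
\mathcal R^2|\sigma|(M)\leq\int|\Psi^{(8)}|\,d\nu_1,\qquad\mathcal R^2\sigma(M)=-\int\Psi^{(8)}d\nu_1.
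\end{equation}
The second relation holds if $\Psi^{(8)}$ has one sign or belongs to $L^1(\nu_1)$.

On the other hand, $\Psi^{(5)}(t)+\int_t^\infty\frac12(z-t)^2\Psi^{(8)}(z)dz$ has zero third derivative, and it tends to $0$ at infinity by \eqref{decay}. So it vanishes, and
\begin{equation}\label{nu2}
\Psi[\lambda^{(2)}]=-\int\Psi^{(8)}d\nu_2.
\end{equation}
It is now enough to prove that $\nu_1=\nu_2$. We apply \eqref{nu1} and \eqref{nu2} to the functions $(s+z)^{-1}$, with $s\geq0$. By \eqref{resolvent}, and by \eqref{R2} at the matrix $s+M$,
\[
8!\int\frac{d\nu_1(z)}{(s+z)^9}=\det(s+M)^{-2}=8!\int\frac{d\nu_2(z)}{(s+z)^9}.
\]
Differentiating at $s=0$, we see that the finite measures $z^{-9}\nu_1$ and $z^{-9}\nu_2$ have the same moments in the bounded variable $1/z$. They coincide by the Weierstrass approximation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The discriminant of $M(x)$ is a polynomial in $x$ which does not vanish at $0$. Thus $M(x)$ has simple spectrum for almost every $x$. Also $\lambda_3\geq a_3$. Let $\sigma=\sigma_+-\sigma_-$ be as in Lemma \ref{moment}. By Proposition \ref{inversion} and Lemma \ref{moment}, for almost every $x$,
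\[
2^{-3/2}\int_{\R^3}F_{|\sigma|}(Q_{M(x),v})\,dv\leq\frac1{240}\int_{a_3}^\infty z^2|\Psi^{(8)}(z)|\,dz.
\]
In view of \eqref{Fint}, this proves (1). We set $f=0$ where \eqref{fgen} does not converge absolutely. By \eqref{velocity}, the velocities for which $Q_{M(x),v}=L_\mu$ has a repeated node are negligible. Hence $f=2^{-3/2}(F_{\sigma_+}-F_{\sigma_-})(Q_{M(x),v})$ almost everywhere, and Lemma \ref{Kuzmin} gives
\[
\int_{\R^3}f\,dv=\mathcal R^2\sigma(M(x))=\Psi[\lambda^{(2)}]=\Delta U(x).
\]
Moreover $f$ is locally integrable and is a Borel function of $Q_{M(x),v}$. By Lemma \ref{conserved} it is invariant under the local flow of the smooth divergence free field $(v,-\nabla U)$. So it solves the Vlasov equation in the sense of distributions, which completes (2). Finally, (3) follows from \eqref{HG}.
\end{proof}

As an example, we consider the triaxial isochrone \cite{dZP,vdV2}. For $A=\mathrm{Id}$ its potential reduces to H\'enon's potential $-(1+\sqrt{1+|x|^2})^{-1}$.

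\begin{coro}\label{iso}
Let $a_1>a_2>a_3>0$ and $\Phi(z)=(a_2-z)\sqrt z$. Then \eqref{fgen} defines a non-negative weak solution of \eqref{VP} with potential \eqref{U}.
\end{coro}
\begin{proof}
We have $\Phi'''=\frac38(z^{-3/2}+a_2z^{-5/2})>0$. As $|x|\to\infty$, we have $\lambda_1\to\infty$ and $\lambda_2,\lambda_3\in[a_3,a_1]$, so that $U\to0$. With $b\triangleq a_1-a_2+a_3>0$, a direct computation gives
\[
\Psi(z)=2b\,z^{5/2}-2(a_2b+2a_1a_3)\,z^{3/2}+6a_1a_2a_3\,z^{1/2}-2a_1a_2^2a_3\,z^{-1/2}.
\]
Each of the four terms satisfies \eqref{decay} and has a negative eighth derivative.
\end{proof}

\section{Self-consistency of the perfect ellipsoid}\label{S5}

From now on $\Phi=\Phi_A$ and $F\triangleq F_{\det^{-3}}$. The density will be given by Proposition \ref{inversion}. What remains is to study $F$ when zeros of $W$ collide, and when the largest zero escapes to infinity. The variable $t=z^{-1/2}$ allows us to treat both situations at once.

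\subsection{Properties of the profile}

\begin{lemma}\label{profile}
The profile \eqref{PhiA} has the following properties.
\begin{enumerate}
\item It is admissible, and all its second divided differences are negative. There is $c>0$ such that $\Phi[z_0,z_1,z_2,z_3]\geq c\,(\max_jz_j)^{-3/2}$.
\item The potential \eqref{U} is bounded, tends to $0$ at infinity, and satisfies $\Delta U=\rho_A$.
\item The function $\phi(t)\triangleq t^4\Phi(t^{-2})$ extends holomorphically to a neighborhood of $[0,\infty)$, with $\phi(0)=0$ and $\phi'(0)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D(s)\triangleq\det(s+A)$ and $c_0\triangleq\frac14\sqrt{\det A}$.

\medskip\noindent
{\bf (1)} The function $\frac{(z-1)^2}{(s+1)^2(s+z)}$ differs from $\frac1{s+z}$ by an affine function of $z$. By \eqref{resolvent},
\begin{equation}\label{ddA}
\Phi[z_1,z_2,z_3]=-c_0\int_0^\infty\frac{\sqrt{D(s)}\,ds}{\prod_{j=1}^3(s+z_j)},\qquad
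\Phi[z_0,z_1,z_2,z_3]=c_0\int_0^\infty\frac{\sqrt{D(s)}\,ds}{\prod_{j=0}^3(s+z_j)}.
\end{equation}
This gives the signs. The lower bound follows from $D(s)\geq s^3$.

\medskip\noindent
{\bf (2)} By \eqref{ddA}, $U=-c_0\int_0^\infty\sqrt{D}\,\det(s+M(x))^{-1}ds$. The integrand is at most $D^{-1/2}$, so $U$ is bounded and tends to $0$ by dominated convergence. Taking $z=-s$ in \eqref{lapP}, we get
\[
\sqrt{D}\,\Delta_x\det(s+M(x))^{-1}=4\,\partial_s\Big(D^{3/2}\det(s+M(x))^{-2}\Big).
\]
Therefore $\Delta U=(\det A)^2(\det M(x))^{-2}=\rho_A$.

\medskip\noindent
{\bf (3)} Analyticity on $(0,\infty)$ is clear. The substitution $s=r^{-2}$ gives
\[
\phi(t)=-2c_0(1-t^2)^2\int_0^\infty\frac{t^2\kappa(r^2)}{r^2+t^2}\,dr,\qquad\kappa(u)\triangleq\frac{\sqrt{\det(1+uA)}}{(1+u)^2}.
\]
The function $\kappa$ is bounded on $[0,\infty)$ and holomorphic near $0$. For small $t>0$, the last integral equals
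\[
\frac\pi2\,t\,\kappa(-t^2)+t^2\int_0^\infty\frac{\kappa(r^2)-\kappa(-t^2)}{r^2+t^2}\,dr.
\]
For $t$ in a small complex disc, this integrand is holomorphic in $t$ and bounded by $C(1+r^2)^{-1}$. Hence $\phi$ is holomorphic near $0$, with $\phi(0)=0$ and $\phi'(0)=-\pi c_0$.
\end{proof}

\subsection{Turning points}
For $Q(z)=Hz^2+q_1z+q_0$, we set
\[
E_Q(t)\triangleq t^4W_Q(t^{-2})=H+q_1t^2+q_0t^4-\phi(t).
\]
By Lemma \ref{profile}, $E_Q(0)=H$ and $E_Q'(0)>0$.

\begin{lemma}\label{turning}
Let $M\in\mathcal S_+$, $v\in\R^3$ and $Q=Q_{M,v}$.
\begin{enumerate}
\item The function $W_Q$ has three zeros if and only if $H<0$. In that case $\mu_3\geq\lambda_3$.
\item If $H\leq0$, then $E_Q$ has exactly three zeros $\tau_1\leq\tau_2\leq\tau_3$ in $[0,\infty)$. They satisfy $\tau_2>0$ and $\tau_3\leq\lambda_3^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (1)} If $Q=L_\mu$, then $H=\Phi[\mu_1,\mu_2,\mu_3]<0$. Conversely, let $H<0$. Then $W_Q(z)<0$ for large $z$, locally uniformly in $(M,v)$. If the spectrum is simple and no $v_i$ vanishes, \eqref{Wlambda} yields three zeros $\mu_1>\lambda_1>\mu_2>\lambda_2>\mu_3>\lambda_3$. Any $(M,v)$ with $H<0$ is a limit of such pairs. Along the approximation the zeros stay in a compact subset of $(0,\infty)$, and the relations $Q=L_\mu$ and $\mu_3\geq\lambda_3$ pass to the limit.

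\medskip\noindent
{\bf (2)} If $H<0$, the zeros are $\tau_j=\mu_j^{-1/2}$. Let $H=0$. Then $0$ is a simple zero of $E_Q$, and there are at most two positive zeros by (1). Moreover $v\neq0$, so the pairs $(M,\theta v)$ with $0<\theta<1$ have negative energy. Letting $\theta\to1$ and using Hurwitz's theorem, we find at least three zeros of $E_Q$ in $[0,\lambda_3^{-1/2}]$.
\end{proof}

\subsection{Analysis of the regularity}

\begin{lemma}\label{bound}
The map $\mu\mapsto F(L_\mu)$ is continuous on $\{\mu_1\geq\mu_2\geq\mu_3>0\}$, and
\[
F(L_\mu)\leq C\mu_1^{-1/4}(\mu_2\mu_3)^{-5/2}.
\]
\end{lemma}
\begin{proof}
In \eqref{Fdef}, put $w=\diag(\mu)^{1/2}u$. Then
\[
y_1y_2y_3=\mu_1\mu_2\mu_3(1+|u|^2),\qquad y_1\leq\mu_1(1+|u|^2),\qquad y_2,y_3\leq\mu_1.
\]
By Lemma \ref{profile}-(1), the integrand with respect to $du$ is at most
\[
C(\mu_1\mu_2\mu_3)^{-5/2}\mu_1^{9/4}(1+|u|^2)^{-9/4}.
\]
This is integrable on $\R^3$. Continuity follows by dominated convergence.
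\end{proof}

\begin{proposition}\label{regular}
Let $(M_0,v_0)\in\mathcal S_+\times\R^3$ have energy $H\leq0$. In a neighborhood of this point, $F(Q_{M,v})=(-H)_+^{3/2}\,g(M,v)$, where $g$ is real analytic and strictly positive.
\end{proposition}
\begin{proof}
Let $Q_0=Q_{M_0,v_0}$, and let $\tau^0$ be the triple of zeros given by Lemma \ref{turning}-(2). Fix $b>\lambda_3(M_0)^{-1/2}$.

\medskip\noindent$\bullet$ {\bf Factorization.}
Choose a thin open rectangle $\mathcal O\subset\C$ containing $[0,b]$ and symmetric about the real axis, such that $E_{Q_0}$ is holomorphic near $\overline{\mathcal O}$ and has no other zeros there. For complex $Q$ near $Q_0$, Rouch\'e's theorem gives exactly three zeros $\tau_j$ of $E_Q$ in $\mathcal O$. Their power sums are $\frac1{2\pi i}\oint_{\partial\mathcal O}t^kE_Q'/E_Q\,dt$. Hence their elementary symmetric functions $e_1,e_2,e_3$ are holomorphic in $Q$, and
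\begin{equation}\label{prep}
E_Q(t)=G(t,Q)\prod_{j=1}^3(t-\tau_j),
\end{equation}
where $G$ is holomorphic and does not vanish.

For $(M,v)$ near $(M_0,v_0)$ with $H<0$, Lemma \ref{turning} shows that $\tau_j=\mu_j^{-1/2}\in(0,b)$, and $E_Q(b)>0$ by \eqref{factor}. Such pairs exist arbitrarily close to $(M_0,v_0)$. Since $G$ is real and does not vanish, we conclude that $G>0$ on $[0,b]$ for all real $Q$ near $Q_0$. Taking $t=0$ in \eqref{prep} gives
\begin{equation}\label{e3}
e_3=-H/G(0,Q).
\end{equation}

\noindent$\bullet$ {\bf An integral over a fixed domain.}
Let $Q=L_\mu$ be close to $Q_0$, with $\tau_j=\mu_j^{-1/2}\in(0,b)$. Assume first that the $\mu_j$ are distinct. Substituting $y_i=t_i^{-2}$ in \eqref{Fint} and using \eqref{prep}, we get
\[
F(Q)=8\int_{0<t_1<\tau_1<t_2<\tau_2<t_3<\tau_3}\frac{t_1t_2t_3\,\Theta(t,Q)\,|V(t)|}{\prod_{i,j}|t_i-\tau_j|^{1/2}}\,dt,
\]
where
\[
\Theta(t,Q)\triangleq\prod_{i<j}(t_i+t_j)\prod_{i=1}^3G(t_i,Q)^{-1/2}.
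\]
Let $T=\diag(\tau)$. By \eqref{rankone} applied to $N=-T$,
\[
F(Q)=8\int_{\{T-ww^T>0\}}\det(T-ww^T)\,\Theta\big(\spec(T-ww^T),Q\big)\,dw.
\]
With $w=T^{1/2}u$, the matrix $T-ww^T$ has the same spectrum as $T(1-uu^T)$. Therefore
\begin{equation}\label{ball}
F(Q)=8\,e_3^{3/2}\,\Gamma(\tau,Q),\qquad\Gamma(\tau,Q)\triangleq\int_{|u|<1}(1-|u|^2)\,\Theta\big(\spec(T(1-uu^T)),Q\big)\,du.
\end{equation}
By Lemma \ref{bound}, this identity remains true when some of the $\mu_j$ coincide.

\medskip\noindent$\bullet$ {\bf Analyticity and positivity.}
We now regard $\tau$ and $Q$ as independent complex variables in $\Gamma$. For $\tau=\tau^0$ and $|u|\leq1$, the spectrum of $T(1-uu^T)$ lies in $[0,b]$. It therefore stays in a compact subset of $\mathcal O$ when $\tau$ is near a permutation of $\tau^0$. The function $\Theta$ is holomorphic and symmetric in $t\in\mathcal O^3$. By Appendix \ref{App}, it is a holomorphic function of $Q$ and of the coefficients of the characteristic polynomial of $T(1-uu^T)$, which are polynomials in $(\tau,u)$. Thus $\Gamma$ is holomorphic.

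Permuting the components of $u$ shows that $\Gamma$ is symmetric in $\tau$. So it is a holomorphic function of $(e_1,e_2,e_3,Q)$. Substituting $e_k=e_k(Q)$, we obtain a holomorphic function $\widetilde\Gamma(Q)$, real for real $Q$. Since $\tau_2^0>0$, at most one eigenvalue of $T(1-uu^T)$ vanishes when $\tau=\tau^0$ and $|u|<1$. Hence $\Theta>0$ there, and $\widetilde\Gamma(Q_0)>0$.

By \eqref{e3} and \eqref{ball}, the statement holds where $H<0$, with
\[
g(M,v)=8\,G(0,Q_{M,v})^{-3/2}\,\widetilde\Gamma(Q_{M,v}).
\]
Where $H\geq0$, both sides vanish by Lemma \ref{turning}-(1).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The assertion on the zeros of $W$ is Lemma \ref{turning}-(1). We have $V(y)(y_1y_2y_3)^{-3}=\det(y_j^{-k})_{1\leq j,k\leq3}$. Integrating this determinant row by row in \eqref{Fint}, we see that the function \eqref{fA} is
\[
f(x,v)=\frac{3(\det A)^2}{2^{3/2}\pi^3}\,F(Q_{M(x),v}).
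\]
The limit at coinciding zeros exists by Lemma \ref{bound}.

\medskip\noindent
{\bf (1)} This follows from Proposition \ref{regular}, since $x\mapsto M(x)$ is polynomial.

\medskip\noindent
{\bf (2)} The function $f$ is of class $\mathscr C^1$, and it is constant along the orbits by Lemma \ref{conserved}. So it solves the Vlasov equation pointwise. When $M$ has simple spectrum, Proposition \ref{inversion} and \eqref{R2} give
\[
\int_{\R^3}F(Q_{M,v})\,dv=\frac{2^{3/2}\pi^3}{3}(\det M)^{-2}.
\]
The integrand is continuous in $(M,v)$ and vanishes for $\frac12|v|^2\geq-\Phi[\lambda_1,\lambda_2,\lambda_3]$. Hence the identity extends to every $M\in\mathcal S_+$. Taking $M=M(x)$, we obtain $\int f\,dv=\rho_A(x)$ for every $x$. The last two conditions of \eqref{VP} now follow from Lemma \ref{profile}-(2).

\medskip\noindent
{\bf (3)} The polynomial \eqref{Q} is even in $v$. Boundedness follows from Lemma \ref{bound}, because $\mu_3\geq\lambda_3\geq a_3$. The mass is $\int\rho_A\,dx=\pi^2\sqrt{\det A}$. Finally, $U$ is bounded and $\frac12|v|^2\leq\|U\|_{L^\infty}$ on the support of $f$, so both energies are finite.
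\qed

\appendix
\section{Divided differences and symmetric functions}\label{App}

We list the classical facts used above. For divided differences we refer to \cite{dB}. Let $h$ be smooth on an interval containing the nodes $Z=(z_0,\dots,z_k)$, which may be repeated. The divided difference $h[Z]$ is the coefficient of $z^k$ in the Hermite interpolation polynomial $L$ of $h$ at these nodes. It is a smooth symmetric function of the nodes, and
\begin{equation}\label{Newton}
h(z)-L(z)=h[z,z_0,\dots,z_k]\prod_{j=0}^k(z-z_j).
\end{equation}
The Hermite--Genocchi formula states that
\begin{equation}\label{HG}
h[Z]=\int h^{(k)}\,dB_Z.
\end{equation}
Here $B_Z$ is the image of $d\theta_1\cdots d\theta_k$, on the simplex $\{\theta_j\geq0,\ \sum_{j=0}^k\theta_j=1\}$, under the map $\theta\mapsto\sum\theta_jz_j$. It is a positive measure of mass $1/k!$, supported in $[\min z_j,\max z_j]$. If $h$ is a polynomial and the contour surrounds the nodes, then
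\begin{equation}\label{contour}
h[Z]=\frac1{2\pi i}\oint\frac{h(z)\,dz}{\prod_{j=0}^k(z-z_j)}.
\end{equation}
For $h(z)=(s+z)^{-1}$, one has
\begin{equation}\label{resolvent}
h[Z]=\frac{(-1)^k}{\prod_{j=0}^k(s+z_j)}.
\end{equation}

Glaeser's theorem \cite{Gla} states that a smooth symmetric function on $\R^n$ is a smooth function of the elementary symmetric polynomials. After a symmetric cut-off, it shows that a smooth symmetric function on $(0,\infty)^3$ defines a smooth function on $\mathcal S_+$. Likewise, a symmetric holomorphic function on a symmetric open subset of $\C^n$ is a holomorphic function of the elementary symmetric polynomials, jointly with any holomorphic parameters. This is clear away from the discriminant locus, and it extends across that locus by Riemann's removable singularity theorem.

\end{document}
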